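\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcommand\bib[1]{\bibitem[#1]{#1}}
\newcommand\oo{\omega}
\newcommand\p{\partial}
\newcommand\bp{\bar\partial}
\newcommand\R{{\mathbb R}}
\newcommand\CC{{\mathbb C}}

\begin{document}
\title[On the final integral of rank 2 SR-structures]{On the final integral of certain\\
rank 2 sub-Riemannian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov, Vollmer and Lukes-Gerakopoulos proved by computer that three rank 2 sub-Riemannian
structures, in dimension 6, 7 and 8, have no polynomial integral of low degree completing their
known involutive family. We give a short proof by hand, valid in every degree. It comes down to
comparing two coefficients of a polynomial.
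\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%
\section*{Introduction}

A rank 2 sub-Riemannian (SR) structure on a manifold $M$ is given locally by two
bracket-generating vector fields, declared to be orthonormal. Viewed as fiber-linear functions
$\oo_1,\oo_2$ on $T^*M$, they define the Hamiltonian $H=\frac12(\oo_1^2+\oo_2^2)$ of the normal
geodesic flow. Liouville {\em integrability} of this flow requires $D=\dim M$ independent
integrals in involution.

Integrability can fail even for left-invariant structures on Carnot groups, as Montgomery, Shapiro
and Stolin showed in rank 3 \cite{MSS}. In rank 2, Kruglikov, Vollmer and Lukes-Gerakopoulos
\cite{KVL} studied three Carnot groups with growth vectors $(2,3,5,6)$, $(2,3,5,7)$ and $(2,3,5,8)$.
On each of them $H$ and $D-2$ linear integrals are in involution, so that only one {\em final}
integral is missing. Their main result \cite[Theorems 1--3]{KVL} is that it cannot be a polynomial
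in momenta of degree at most 6, 6 and 5 respectively. The proof, based on the method of \cite{KM},
is a computer evaluation of the ranks of linear systems with up to 61776 equations in 41580 unknowns.

More is known about the free group $(2,3,5,8)$. Chaotic behavior was observed numerically in
\cite{Sa,BBKM}, and Lokutsievskiy and Sachkov \cite{LS} used splitting of separatrices to prove
Liouville non-integrability on free Carnot groups of step at least 4. The other two groups are not free.

In this paper we exclude the final integral on all three groups, in all degrees, by one elementary
argument; see Theorems \ref{Thm6D}, \ref{Thm7D} and \ref{Thm8D}. The argument is local and
self-contained. It needs no computer, no prolongation and no knowledge of particular trajectories.

In Section \ref{S1} we pass to a charged particle in a planar magnetic field $Q$, a quadratic
polynomial. Section \ref{S2} contains the proof. The value of an integral at zero velocity is
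constant along the level curves of $Q$, and it is also a polynomial in a cubic primitive of $Q$
with respect to $z=x+iy$. These two properties force it to be constant, and the rest of the
integral is then divisible by $H$. In Section \ref{S3} we write down $Q$ for each structure, and
Section \ref{S4} comments on the scope of the result.

Several ingredients are known. The reduction to the plane is standard, see \cite{Mon,BLP} and
\cite[Section 8]{KVL}. The use of complex coordinates for polynomial integrals goes back to
Birkhoff and Kolokoltsov \cite{Bi,Ko}. The equations we use appear, in real form, in the work of
Agapov and Valyuzhenich on magnetic flows on the 2-torus \cite[Lemma 3]{AV}, and Step 1 below is a
local counterpart of a polynomiality statement that they prove for periodic coefficients.
Step 2 expresses the classical drift of a slow particle along the level curves of the field,
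cf.\ \cite{Ar}. Our contribution is the comparison of the two in Step 3 and its application to
SR-structures.

%%%%%%%%%%%%%%%%%
\section{Sub-Riemannian structures and magnetic fields}\label{S1}

\subsection{\sl The final integral.}\label{S1.1}

We use canonical coordinates $x_1,\dots,x_D$, $p_1,\dots,p_D$, and abbreviate $x=x_1$, $y=x_2$,
$c=(p_3,\dots,p_D)$. All our Hamiltonians have the form
\begin{equation}\label{Ham}
2H=\oo_1^2+\oo_2^2,\qquad \oo_1=p_1+A_1(x,y;c),\quad \oo_2=p_2+A_2(x,y;c),
\end{equation}
where $A_1,A_2$ are real polynomials, linear in $c$ and of degree at most 3 in $x,y$.
Thus $H,p_3,\dots,p_D$ are in involution.

A function commutes with $p_3,\dots,p_D$ exactly when it does not depend on $x_3,\dots,x_D$.
So, as in \cite[Section 4]{KVL}, the candidates for the final integral are
\begin{equation}\label{cand}
F=\sum_{|\tau|\le d}b_\tau(x,y)\,p_1^{\tau_1}\cdots p_D^{\tau_D}.
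\end{equation}
The coefficients $b_\tau$ are smooth functions on a domain (a connected open set) $U\subset\R^2$,
which may be arbitrarily small. An integral is called {\em trivial} if it is a polynomial in
$H,p_3,\dots,p_D$ with constant coefficients. Our task is to show that all integrals
\eqref{cand} are trivial.

\subsection{\sl Reduction to the plane.}\label{S1.2}

Fix the value of $c$. Hamilton's equations give $\dot x=\oo_1$, $\dot y=\oo_2$ and
$\dot p_1=-\oo_1\p_xA_1-\oo_2\p_xA_2$. Hence $\dot\oo_1=-Q\,\oo_2$, and likewise
$\dot\oo_2=Q\,\oo_1$, where
$$
Q=\p_xA_2-\p_yA_1
$$
is the {\em magnetic field}. In the variables $z=x+iy$, $\xi=\oo_1+i\oo_2$ we obtain
\begin{equation}\label{flow}
\dot z=\xi,\qquad \dot\xi=iQ\,\xi,\qquad 2H=\xi\bar\xi.
\end{equation}

%%%%%%%%%%%%%%%%%
\section{Method to exclude the final integral}\label{S2}

\subsection{\sl The equations.}\label{S2.1}

Let $\p=\frac12(\p_x-i\p_y)$ and $\bp=\frac12(\p_x+i\p_y)$. Consider a function
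\begin{equation}\label{Fjk}
F=\sum_{j+k\le d}F_{jk}(x,y)\,\xi^j\bar\xi^k
\end{equation}
with smooth complex-valued coefficients, and put $F_{jk}=0$ for all other indices.
The coefficient of $\xi^j\bar\xi^k$ in the derivative of $F$ along \eqref{flow} is
$$
\p F_{j-1,k}+\bp F_{j,k-1}+i(j-k)\,QF_{jk}.
$$
If $F$ is an integral, all these expressions vanish. We need only those with indices $(j,0)$,
$(0,j)$ and $(1,1)$. Where $Q\ne0$, they give
\begin{gather}
F_{j0}=\frac{i}{jQ}\,\p F_{j-1,0},\qquad
F_{0j}=-\frac{i}{jQ}\,\bp F_{0,j-1}\qquad(j\ge1),\label{edge}\\
\p F_{01}+\bp F_{10}=0.\label{mixed}
\end{gather}

\subsection{\sl Quadratic fields.}\label{S2.2}

Call a real polynomial $Q(x,y)$ of degree at most 2 {\em asymmetric} if
\begin{itemize}
\item[(a)] its quadratic part is not a multiple of $x^2+y^2$, and
\item[(b)] the polynomials $\p_xQ$ and $\p_yQ$ are linearly independent.
\end{itemize}

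Write such a $Q$ in terms of $z,\bar z$. The coefficients of $z^2$ and $\bar z^2$ are conjugate,
so by (a) they are nonzero. Completing the square in $z$, we get
$$
Q=\alpha\bigl(s^2+q(\bar z)\bigr),\qquad s=z+\lambda\bar z+\mu,
$$
with complex constants $\alpha\ne0$, $\lambda$, $\mu$ and a polynomial $q$.

Put $\delta=\bp-\lambda\p$. Then $\p s=1$ and $\delta s=0$, while $\p a=0$ and $\delta a=a'$ for every
antiholomorphic function $a(\bar z)$. In particular,
\begin{equation}\label{dQ}
\p Q=2\alpha s,\qquad \delta Q=\alpha q'.
\end{equation}
Real polynomials that are independent over $\R$ are independent over $\CC$, so (b) gives
$q'\not\equiv0$. Note also that polynomials in $s$ with antiholomorphic coefficients may be compared
coefficientwise: if $\sum_{n\le N}a_ns^n=0$, then applying $\p^N$ gives $a_N=0$, and so on.

\begin{prop}
Let $Q$ be asymmetric. Then every integral \eqref{Fjk} of the system \eqref{flow} over a domain $U$
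is a polynomial in $H$ with constant coefficients.
\end{prop}

\begin{proof}
We have to show that
\begin{equation}\label{triv}
F_{jk}=0\quad(j\ne k),\qquad \p_xF_{jj}=\p_yF_{jj}=0.
\end{equation}
By continuity it suffices to do so on the dense set where $Q\ne0$. We may therefore assume that
$U$ is a disc on which $Q$ has no zeros. Let $f=F_{00}$.

\smallskip
{\em Step 1: $f$ is a polynomial in $P=s^3+3qs$ with antiholomorphic coefficients.}
The derivation $L=\frac{\alpha}{3Q}\,\p$ satisfies $LP=1$, and its kernel consists of the
antiholomorphic functions. By \eqref{edge}, $F_{j0}$ is a nonzero constant multiple of $L^jf$,
so $L^{d+1}f=0$. Thus $a_d=L^df/d!$ is antiholomorphic and $L^d(f-a_dP^d)=0$. Repeating this, we find
$$
f=a_dP^d+\dots+a_1P+a_0,\qquad \p a_n=0.
$$

{\em Step 2: $f$ is constant along the level curves of $Q$.}
Substitute $F_{10}=i\,\p f/Q$ and $F_{01}=-i\,\bp f/Q$ into \eqref{mixed}. The second derivatives
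cancel, leaving $\p Q\,\bp f=\bp Q\,\p f$. Equivalently $\p Q\,\delta f=\delta Q\,\p f$, which by
\eqref{dQ} reads
\begin{equation}\label{drift}
2s\,\delta f=q'\,\p f.
\end{equation}

{\em Step 3: $f$ is constant.}
If $f=a_0$, then \eqref{drift} gives $a_0'=0$, as required. Otherwise let $m\ge1$ be the largest
index with $a=a_m\not\equiv0$. The lower powers of $P$ have degree at most $3m-3$ in $s$. Hence,
with dots for lower powers of $s$,
\begin{align*}
f&=a\,s^{3m}+3m\,aq\,s^{3m-2}+\dots,\\
2s\,\delta f&=2a'\,s^{3m+1}+6m\,(aq)'\,s^{3m-1}+\dots,\\
q'\,\p f&=3m\,aq'\,s^{3m-1}+\dots
\end{align*}
The coefficient of $s^{3m+1}$ in \eqref{drift} gives $a'=0$, so $a$ is a nonzero constant.
The coefficient of $s^{3m-1}$ then gives $6m\,aq'=3m\,aq'$, which contradicts $q'\not\equiv0$.

\smallskip
{\em Step 4: division by $H$.}
Since $f$ is constant, \eqref{edge} yields $F_{j0}=F_{0j}=0$ for all $j\ge1$. Therefore
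$F=f+\xi\bar\xi\,\tilde F=f+2H\tilde F$. Here $\tilde F=0$ if $d\le1$, and otherwise $\tilde F$ is an
integral of the form \eqref{Fjk} and of degree at most $d-2$. Induction on $d$ finishes the proof.
\end{proof}

\subsection{\sl Return to the SR-structure.}\label{S2.3}

One value of the parameters is enough to settle the original question.

\begin{cor}
If the magnetic field of the Hamiltonian \eqref{Ham} is asymmetric for some value of $c$, then every
integral \eqref{cand} is trivial.
\end{cor}

\begin{proof}
Substituting $p_1=\oo_1-A_1$, $p_2=\oo_2-A_2$ brings $F$ to the form \eqref{Fjk}, with coefficients
polynomial in $c$. Conditions (a) and (b) are open, so by the Proposition the relations \eqref{triv}
hold for all $c$ in a nonempty open set. Being polynomial in $c$, they hold for all $c$.
Thus $F=\sum_jF_{jj}(c)\,(2H)^j$.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Left-invariant SR-structures in dimension 6, 7 and 8}\label{S3}

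We take the three Hamiltonians in the coordinates of \cite{KVL}.

\subsection{\sl Dimension 6: the parabolic $(2,3,5,6)$ SR-structure.}\label{S3.1}

Here
\begin{equation}\label{6D}
\begin{aligned}
\oo_1&=p_1-\tfrac12yp_3-xyp_4-\tfrac12x^2yp_6,\\
\oo_2&=p_2+\tfrac12xp_3+xyp_5.
\end{aligned}
\end{equation}

\begin{theorem}\label{Thm6D}
The SR-structure \eqref{6D} has no final integral of any degree: every integral that is polynomial
in momenta and commutes with $p_3,\dots,p_6$ is a polynomial in $H,p_3,\dots,p_6$.
\end{theorem}

\begin{proof}
We have $Q=p_3+xp_4+yp_5+\frac12x^2p_6$. For $c=(0,0,1,2)$ this is the asymmetric polynomial
$x^2+y$, and the Corollary applies.
\end{proof}

\subsection{\sl Dimension 7: the $(2,3,5,7)$ SR-structure.}\label{S3.2}

Here
\begin{equation}\label{7D}
\begin{aligned}
\oo_1&=p_1-\tfrac12yp_3-xyp_4-\tfrac12x^2yp_6-\tfrac14xy^2p_7,\\
\oo_2&=p_2+\tfrac12xp_3+xyp_5-\tfrac12xy^2p_6+\tfrac14x^2yp_7.
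\end{aligned}
\end{equation}

\begin{theorem}\label{Thm7D}
The SR-structure \eqref{7D} has no final integral of any degree: every integral that is polynomial
in momenta and commutes with $p_3,\dots,p_7$ is a polynomial in $H,p_3,\dots,p_7$.
\end{theorem}

\begin{proof}
We have $Q=p_3+xp_4+yp_5+\frac12(x^2-y^2)p_6+xyp_7$. For $c=(0,0,0,0,1)$ this is the asymmetric
polynomial $xy$, and the Corollary applies.
\end{proof}

\subsection{\sl Dimension 8: the $(2,3,5,8)$ SR-structure.}\label{S3.3}

Here
\begin{equation}\label{8D}
\begin{aligned}
\oo_1&=p_1-\tfrac12yp_3-\tfrac12(x^2+y^2)p_5-\tfrac14xy^2p_7-\tfrac16y^3p_8,\\
\oo_2&=p_2+\tfrac12xp_3+\tfrac12(x^2+y^2)p_4+\tfrac16x^3p_6+\tfrac14x^2yp_7.
\end{aligned}
\end{equation}

\begin{theorem}\label{Thm8D}
The SR-structure \eqref{8D} has no final integral of any degree: every integral that is polynomial
in momenta and commutes with $p_3,\dots,p_8$ is a polynomial in $H,p_3,\dots,p_8$.
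\end{theorem}

\begin{proof}
We have $Q=p_3+xp_4+yp_5+\frac12x^2p_6+xyp_7+\frac12y^2p_8$. For $c=(0,0,0,0,1,0)$ this is again
$xy$, and the Corollary applies.
\end{proof}

\begin{rk}
Counting monomials in $H,p_3,\dots,p_D$, we see that in each case the homogeneous integrals
\eqref{cand} of degree $d$ form a space of dimension
$$
\sum_{0\le j\le d/2}\binom{d-2j+D-3}{D-3}.
$$
For $(D,d)=(6,6)$, $(7,5)$, $(7,6)$, $(8,5)$ this equals 130, 166, 296, 314. These are the four
nullities found by computer in \cite{KVL}.
\end{rk}

%%%%%%%%%%%%%%%%%
\section{Discussion: on the scope of the method}\label{S4}

The hypothesis of the Proposition is sharp. If (a) or (b) fails, then after a Euclidean motion $Q$
depends only on $x$ or only on $r=\sqrt{x^2+y^2}$. The system \eqref{flow} then has the integral
$\oo_2-\int Q\,dx$ or $x\oo_2-y\oo_1-\int rQ\,dr$ respectively.

The Corollary also covers the remaining 6-dimensional structures of \cite[Section 5.3]{KVL}.
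Their Hamiltonians are $2H=\oo_1^2+(a\,\oo_1+b\,\oo_2)^2$ with real constants $a$ and $b\ne0$.
At $c=(0,0,0,1)$ the field of the pair $\oo_1,\oo_2$ is $x_1x_2$ in the hyperbolic case and
$\frac12(x_1^2+x_2^2)$ in the elliptic case. The substitution $x_1=x+ay$, $x_2=by$ brings $H$ to the
form \eqref{Ham}, and at this value of $c$
$$
Q=b^2(x+ay)\,y\qquad\text{or}\qquad Q=\tfrac b2\bigl((x+ay)^2+b^2y^2\bigr).
$$
Both quadratic forms are nondegenerate, so (b) holds. Condition (a) fails only in the elliptic case
with $a=0$, $b^2=1$, which is the structure shown to be integrable in \cite[Section 5.1]{KVL}.
None of the others has a final polynomial integral.

Finally, our theorems, like those of \cite{KVL}, concern integrals that are polynomial in momenta and
commute with $p_3,\dots,p_D$. They make no assertion about integrals on a single energy level or about
chaotic dynamics; for the dynamics in dimension 8 we refer to \cite{LS}.

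%%%%%%%%%%%%%%%%%
\end{document}
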